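\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\<{\langle}
\def\>{\rangle}
\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cQ{\mathcal{Q}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\fm{\mathfrak{m}}
\def\fk{\mathfrak{k}}
\def\sP{\mathsf{P}}
\def\sQ{\mathsf{Q}}
\def\HH{\mathbb{H}}
\def\tr{\mathop{\rm tr}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}

\begin{document}
\begin{center}
{\LARGE\bf Super--Schwarzians for all superconformal groups via nonlinear realizations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\begin{abstract}\noindent
Nonlinear realizations reproduce the super--Schwarzians of the $d=1$ superconformal groups with $n\leq4$ supersymmetry generators. For $n>4$ the usual constraints may leave no invariant at all, and the known Schwarzian actions have a nonlinear supersymmetry algebra. Here we construct off--shell $\cN=4$ super--Schwarzians and actions which are invariant under the whole of $OSp(n|2)$, $OSp(4^*|2k)$, $G(3)$ and $F(4)$, and $\cN=2$ ones for $SU(1,1|k)$. We then prove that no sigma model matter can linearize the algebra of all $n>4$ supercharges, even on shell. For minimally coupled matter, two supersymmetries is the maximum for $SU(1,1|k)$ with $k\geq3$. Four is the maximum for every group if the model is also ghost--free and has a complete target space.
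\end{abstract}

\vspace{0.5cm}
\noindent{\bf 1. Introduction}\\

\noindent
Super--Schwarzian derivatives govern the low energy limit of the supersymmetric Sachdev--Ye--Kitaev models \cite{FGMS} and of near--BPS black holes \cite{HST}. Galajinsky \cite{G} obtained the $\cN=1$ and $\cN=2$ derivatives by constraining the Maurer--Cartan invariants \cite{CWZ} of $OSp(1|2)$ and $SU(1,1|1)$. The method was extended to $SU(1,1|2)$ in \cite{GK} and to $OSp(3|2)$ in \cite{G3}. Kozyrev and Krivonos found off--shell constraints which work uniformly for these groups \cite{KK1} and for $D(2,1;\alpha)$ \cite{KK2}.

Much less is known when the number $n$ of supersymmetry generators in the group exceeds four. The constraints of \cite{KK1} give a super--Schwarzian for $OSp(n|2)$, but they set all invariants to zero for $OSp(4^*|4)$ and for $SU(1,1|k)$, $k\geq3$ \cite{KK3}. Component actions can be obtained for any group from BF theory \cite{C,HST}. Heydeman, Shi and Turiaci \cite{HST} showed that for $n>4$ these theories are non--unitary or have a nonlinear algebra of supercharges. For $n=3,4$ free fields are known to remove the nonlinear terms from the superconformal algebra \cite{GS}. One may therefore ask how many ordinary supersymmetries a Schwarzian theory with a given group can have once extra fields are allowed.

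Our approach is to let the number $\cN$ of odd superspace coordinates differ from $n$. The idea can be seen in the case of $OSp(3|2)$. Let $\cD_v$ be the covariant derivative along $v\in\mathbb{R}^3$. The constraints force the $so(3)$ part of $g^{-1}\cD_vg$ to annihilate $v$. It is thus a rotation about the axis $v$ times a superfield, and this superfield is the $\cN=3$ super--Schwarzian. What is needed in general is a parametrization of the stabilizer of $v$ in the $R$--symmetry algebra which is linear in $v$. We show that one exists on a suitable four--plane, or two--plane for $SU(1,1|k)$.

Several ingredients are borrowed. Free fermions are known to make one supersymmetry of a $W$--algebra manifest \cite{MR}, and $\cN=2$ structures on $W$--algebras were studied in \cite{RSS}. The quaternionic decomposition of a compact Lie algebra is due to Spindel, Sevrin, Troost and Van Proeyen \cite{SSTV} and to Joyce \cite{J}. To our knowledge, the $\cN=4$ models with $n>4$ and the bounds in the presence of interacting matter are new.

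Sect.~2 reduces the construction of a super--Schwarzian and of its action to two algebraic conditions. These are solved for every superconformal group in Sect.~3. The upper bounds are proved in Sect.~4, and Sect.~5 lists what remains open. Some structure constants and Dirac brackets are computed in Appendix.

\vspace{0.5cm}
\noindent{\bf 2. General super--Schwarzian derivative via nonlinear realizations}\\

\noindent
The $d=1$ superconformal algebras are $osp(n|2)$, $psu(1,1|2)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$, $su(1,1|k)$ with $k\geq3$, and $osp(4^*|2k)$ with $k\geq2$ \cite{N}. Each has a compact $R$--symmetry algebra $\fr\subset so(V)$, where $V=\mathbb{R}^n$ carries the Euclidean product $(a,b)$. Absorbing all factors of $i$, we write for $a,b\in V$ and $x\in\fr$
\begin{align}
&[D,P]=-P, && [D,K]=K, && [P,K]=2D,\nonumber\\
&[D,Q_a]=-\tfrac12Q_a, && [D,S_a]=\tfrac12S_a, && [P,S_a]=Q_a,\nonumber\\
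&[x,Q_a]=Q_{xa}, && [x,S_a]=S_{xa}, && [Q_a,K]=S_a,\nonumber\\
&\{Q_a,Q_b\}=2(a,b)P, && \{S_a,S_b\}=2(a,b)K, && \{Q_a,S_b\}=2(a,b)D+\mu(a,b),
\end{align}
with $\mu(a,b)=-\mu(b,a)\in\fr$. The nondegenerate invariant form is normalized by $\<Q_a,S_b\>=-(a,b)$, so that $\<P,K\>=-\frac12$ and $\<D,D\>=\frac14$. The Jacobi identity and invariance give
\be\label{mu}
\mu(a,b)a=(a,b)a-|a|^2b,\qquad \<\mu(a,b),x\>=(a,xb).
\ee
Hence there is an $\fr$--invariant four--form $\Phi$ such that
\be\label{Phi}
\<\mu(a,b),\mu(c,d)\>=(a,c)(b,d)-(a,d)(b,c)+\Phi(a,b,c,d).
\ee

We allow $\fr$ to be enlarged to $\hat\fr$ by central generators. They are orthogonal to the original algebra, carry a nondegenerate form, and act trivially on $V$. Let $\hat\fr_v=\{x\in\hat\fr:xv=0\}$. Consider a subspace $W\subset V$ of dimension $\cN$, a vector space $F$ with a nondegenerate symmetric form $h$, and maps $B_v:F\to\hat\fr$ depending linearly on $v\in W$. We call the family $B_v$ {\it admissible} if
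\begin{itemize}
\item[(A1)] for $|v|=1$, $B_v$ is an isometry of $F$ onto $\hat\fr_v$;
\item[(A2)] $\<B_v\alpha,[B_v\beta,B_v\gamma]\>=|v|^2C_v(\alpha,\beta,\gamma)$ for a three--form $C_v$ on $F$ which is linear in $v$.
\end{itemize}
By (\ref{mu}), $x\mapsto x+\mu(v,xv)/|v|^2$ is the orthogonal projector onto $\hat\fr_v$. So the form is nondegenerate on $\hat\fr_v$, and (A1) implies
\be\label{BB}
B_v^TB_v=|v|^2,\qquad B_vB_v^Tx=|v|^2x+\mu(v,xv).
\ee

Let $g(\tau,\theta)$ map $\mathbb{R}^{1|\cN}$ to the enlarged supergroup. Put $\cD_v=v^i(\partial_{\theta^i}+\theta^i\partial_\tau)$, so that $\cD_v^2=|v|^2\partial_\tau$. On the invariants $A_v=g^{-1}\cD_vg$ and $A_\tau=g^{-1}\dot g$ we impose
\be\label{con}
A_v=Q_v+B_v\Psi \ \ {\rm mod}\ (S,K),\qquad \<A_\tau,D\>=0,
\ee
where $\Psi$ is an unspecified $F$--valued fermionic superfield.

{\it For every admissible family, the solutions of (\ref{con}) are parametrized by arbitrary functions $t(\tau)$, $\xi(\tau)$, $r(\tau)$, $\psi(\tau)$. The action with the Lagrangian
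\be\label{L}
L=-\frac14\left(\frac{\ddot E}{E}-\frac32\frac{\dot E^2}{E^2}\right)+\frac12\<r^{-1}\dot r,r^{-1}\dot r\>-\frac12(\chi,\dot\chi)-\frac12h(\psi,\dot\psi)
\ee
is invariant under the whole supergroup and under $\cN$ supersymmetries which commute with it and obey $\delta_v^2=|v|^2\partial_\tau$ off shell.} Here $r$ takes values in the group of $\hat\fr$, the fermions $\xi$ and $\psi$ take values in $V$ and $F$, and
\be
E=\dot t+(\xi,\dot\xi)>0,\qquad \chi=E^{-1/2}r^{-1}\dot\xi .
\ee

As in \cite{KK1}, we start from the Maurer--Cartan equations
\be\label{MC}
\cD_vA_v+A_v^2=|v|^2A_\tau,\qquad \cD_vA_\tau=\dot A_v+[A_\tau,A_v].
\ee
Write $A_v=Q_v+B_v\Psi+S_{\sigma_v}+k_vK$. Since $B_v\Psi$ annihilates $v$, the $P$ and $Q$ components of the first equation give
\be\label{DS}
A_\tau=P+j+S_\Lambda+TK,\qquad j\in\hat\fr .
\ee
Its $D$ and $\hat\fr$ components read
\be\label{zero}
(v,\sigma_v)=0,\qquad B_v\cD_v\Psi+(B_v\Psi)^2+\mu(v,\sigma_v)=|v|^2j .
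\ee
Applying the last relation to $v$, one finds $\sigma_v=-jv$. The $D$ component of the second equation in (\ref{MC}) gives $k_v=-(v,\Lambda)$. With (\ref{BB}) and (A2) we arrive at
\be\label{Av}
A_v=Q_v+B_v\Psi-S_{jv}-(v,\Lambda)K,\qquad \cD_v\Psi=B_v^Tj-c_v(\Psi),
\ee
where $h(\alpha,c_v(\Psi))=\frac12C_v(\alpha,\Psi,\Psi)$. A solution is therefore fixed by the values of $g$ and $\Psi$ at $\theta=0$.

In the standard chart of the supergroup, (\ref{DS}) expresses the Goldstone fields of $D$, $S$ and $K$ through the others:
\be\label{g}
g=e^{tP}e^{Q_\xi}E^{-D}\,r\,e^{-S_\chi}e^{sK},\qquad s=\frac{\dot E}{2E}.
\ee
To see that there are no further restrictions, take arbitrary $t,\xi,r,\psi$ depending on $\tau$ alone. Define odd derivations commuting with $\partial_\tau$ by
\be\label{susy}
\delta_vg=gA_v,\qquad \delta_v\psi=B_v^Tj-c_v(\psi),
\ee
with $A_v$ taken from (\ref{Av}) at $\Psi=\psi$. They are linear in $v$. They preserve (\ref{DS}), because $\dot A_v+[A_\tau,A_v]$ has no $P$ component, its $Q$ component is $Q_{jv}-Q_{jv}$, and its $D$ component is $2(v,\Lambda)-2(v,\Lambda)$.

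Put $\Delta=\delta_v^2-|v|^2\partial_\tau$. Then $\Delta g=gZ$ with $Z=\delta_vA_v+A_v^2-|v|^2A_\tau$. The computation leading to (\ref{Av}), read backwards, shows that $Z=S_a+fK$ for some $a$ and $f$. As $\Delta$ preserves (\ref{DS}), the components $Q_a$ and $2fD$ of $\dot Z+[A_\tau,Z]$ must vanish. Thus $\Delta g=0$. Since $\Delta$ commutes with $\delta_v$, it annihilates $g^{-1}\delta_vg$, hence $B_v\psi$, and hence $\psi$. This proves off--shell closure. The identity $\cD_ve^{\theta^i\delta_i}=e^{\theta^i\delta_i}\delta_v$ now shows that $e^{\theta^i\delta_i}g$ and $e^{\theta^i\delta_i}\psi$ solve (\ref{con}).

Next consider $L=\frac12\<A_\tau,A_\tau\>-\frac12h(\psi,\dot\psi)$, which is invariant under the supergroup by construction. Modulo total derivatives,
\be
\tfrac12\delta_v\<A_\tau,A_\tau\>=\<\dot A_v,A_\tau\>\simeq\<j,B_v\dot\psi\>,\qquad
\tfrac12\delta_vh(\psi,\dot\psi)\simeq\<j,B_v\dot\psi\>-\tfrac12C_v(\dot\psi,\psi,\psi).
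\ee
The last term is itself a total derivative, so the action is supersymmetric. To evaluate $L$, write (\ref{g}) as $g'g_+$ with $g_+=e^{-S_\chi}e^{sK}$. Then
\be
A'=g'^{-1}\dot g'=P+Q_\chi-\frac{\dot E}{E}D+r^{-1}\dot r,\qquad
\dot g_+g_+^{-1}=-S_{\dot\chi}+\big(\dot s-(\chi,\dot\chi)\big)K,
\ee
and $\<A_\tau,A_\tau\>=\<A',A'\>+2\<A',\dot g_+g_+^{-1}\>$ gives (\ref{L}). This completes the proof.

It remains to display the derivative itself. In the chart (\ref{g}) the constraints give
\be
\cD_vt=(\xi,\cD_v\xi),\qquad \cD_v\xi=E^{1/2}rv,\qquad B_v\Psi=r^{-1}\cD_vr+\mu(v,\chi).
\ee
The {\it super--Schwarzian} is the pair of invariant superfields
\be\label{SS}
\Psi=B_v^T\left(r^{-1}\cD_vr\right),\qquad j=r^{-1}\dot r+\tfrac12\mu(\chi,\chi),
\ee
where $v$ is any unit vector in $W$. For $\cN\geq2$, the relation $\cD_vj=B_v\dot\Psi+[j,B_v\Psi]+\mu(v,\Lambda)$ recovers $\Lambda$. The pair then determines $A_v$, and so it determines $g$ up to a constant left factor. In the bosonic limit, $2T$ is the ordinary Schwarzian of $t$.

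For $osp(1|2)$, $osp(2|2)\cong su(1,1|1)$ and $psu(1,1|2)$ the stabilizers are trivial, and one takes $W=V$, $F=0$. In the first case $\Lambda=-\cD\xi\,\partial_\tau\big(\dot\xi/(\cD\xi)^2\big)$ is the $\cN=1$ derivative of \cite{G}. In the second, $j$ is the $\cN=2$ one, up to normalization. For $osp(3|2)$ one takes $F=\mathbb{R}$, as described in the Introduction.

\vspace{0.5cm}
\noindent{\bf 3. $\cN=4$ and $\cN=2$ super--Schwarzian derivatives for the remaining groups}\\

\noindent
{\it Admissible families exist with $\cN=4$ for $osp(n|2)$, $n\geq4$, $D(2,1;\alpha)$, $osp(4^*|2k)$, $G(3)$ and $F(4)$, and with $\cN=2$ for $su(1,1|k)$.}

In each of the first five cases $V$ contains a four--plane $W_4\cong\HH$ with the following properties. The left multiplications $a_+w=aw$, $a\in\im\HH$, extended by zero to $W_4^\perp$, form a subalgebra $\fs_+\subset\fr$. Its centralizer is $\fs_-\oplus\fk$, where $\fs_-\cong su(2)$ acts on $W_4$ by $a_-w=-wa$ and $\fk$ annihilates $W_4$. For $D(2,1;\alpha)$ one has $W_4=V$. The other cases are the standard branchings below (see \cite{HL} for $g_2$ and $spin(7)$).
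\begin{center}
\begin{tabular}{l|l|l|l|l}
 & $\fr$ & $W_4$ & $\fk$ & $W_4^\perp$ under $\fs_-$\\ \hline
$osp(n|2)$ & $so(n)$ & any & $so(n-4)$ & singlets\\
$osp(4^*|2k)$ & $sp(k)\oplus su(2)$ & quaternionic line & $sp(k-1)$ & doublets\\
$G(3)$ & $g_2$ & coassociative & $0$ & triplet\\
$F(4)$ & $spin(7)$ & Cayley & $su(2)$ & doublets
\end{tabular}
\end{center}
The element $-1$ of the group $SU(2)_+$ generated by $\fs_+$ gives the orthogonal decomposition
\be
\fr=\fs_+\oplus\fs_-\oplus\fm\oplus\fk,
\ee
where $\fm\subset\HH\otimes W_4^\perp$ consists of the elements which exchange $W_4$ and $W_4^\perp$. Being stable under $SU(2)_+$, the space $\fm$ is a left $\HH$--module. Let $\fm'\subset\fm$ be the subspace annihilating $1\in W_4$.

Now decompose $\fk$, on which the invariant form is definite, as in \cite{SSTV,J}. If $\fk$ is non--abelian, the highest root of a simple ideal defines $\fs_1\cong su(2)$, and $\fk=\fs_1\oplus\fm_1\oplus\fk_1$. Here $\fk_1$ is the centralizer of $\fs_1$, while $\fm_1$ is a sum of doublets and hence a left $\HH$--module. Repeat this with $\fk_1$ until an abelian algebra is left. Adjoin one central generator to each $\fs_i$ so as to obtain a copy of $\HH$, with the form proportional to the quaternionic norm. Complete the abelian remainder to some $\HH^m$ in the same way. The result $\hat\fk$ is a left $\HH$--module on which unit quaternions act isometrically.

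Finally, write $\<a_\pm,a_\pm\>=\kappa_\pm|a|^2$. The sum $\kappa_++\kappa_-$ is nonzero, because the form is nondegenerate on the stabilizer of $1\in W_4$. Adjoin one more central generator $z$ with $\<z,z\>=\kappa_++\kappa_-$. On $F=\HH\oplus\fm'\oplus\hat\fk$ define
\be\label{B}
B_v(\alpha,x,y)=\big(\im\alpha\bar v\big)_++\big(\im\bar v\alpha\big)_-+\re(\bar v\alpha)\,z+v\cdot x+v\cdot y .
\ee
The form $h$ is $(\kappa_++\kappa_-)|\alpha|^2$ on $\HH$ and the invariant form on the other two summands.

Let $|v|=1$. The first three terms map $\HH$ isometrically onto the stabilizer of $v$ in $\fs_+\oplus\fs_-\oplus\mathbb{R}z$, as one sees by putting $\alpha=v\alpha'$. The fourth term is conjugation by $v\in SU(2)_+$, which takes $\fm'$ onto the stabilizer of $v$ in $\fm$. The fifth is an isometry of $\hat\fk$. Since $\fs_\pm$ move $v$ inside $W_4$ and $\fm$ moves it into $W_4^\perp$, these three spaces add up to $\hat\fr_v$. This proves (A1).

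The polynomial $|v|^2$ is irreducible, so (A2) follows if the cubic form vanishes for complex $v$ with $\bar vv=0$. Such a $v$ is a $2\times2$ matrix of rank at most one. Write $\fs_0=\fs_+$ and $\fm_0=\fm$. By the successive $\mathbb{Z}_2$--gradings, $\<x,[x',x'']\>$ receives only two kinds of contributions.

In the first kind, all three arguments lie in one of the $su(2)$ summands. The corresponding component of $B_v$ is $\im\alpha\bar v$, $\im\bar v\alpha$ or $\im v\alpha$. It ranges over a space of dimension at most two, on which any three--form vanishes.

In the second kind, two arguments lie in the same $\fm_i$ and the third lies in $\fs_i$ or commutes with it. The first two belong to the isotropic subspace $v\cdot\fm_i^{\mathbb{C}}$, so it suffices to show that the third preserves this subspace. This is clear if it commutes with $\fs_i$. Otherwise it acts as left multiplication by $\im\alpha\bar v$ for $i=0$ and by $\im v\alpha$ for $i>0$, and
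\be
(\im\alpha\bar v)\,v=-v\re\alpha\bar v,\qquad (\im v\alpha)\,v=v\,(\alpha v-\re v\alpha).
\ee
This proves (A2).

For $su(1,1|k)$, let $W$ be a complex line in $V=\mathbb{C}^k$. All nonzero $v\in W$ have the same stabilizer $u(k-1)$. Let $F$ be this algebra together with a central copy of its Cartan subalgebra. Let $\mathcal{I}$ be the orthogonal complex structure which rotates the Cartan subalgebra into its copy and equals $\pm i$ on positive and negative root vectors. Its eigenspaces are isotropic subalgebras. Hence the cubic form of $B_v=v_1+v_2\mathcal{I}$ vanishes on both null lines, and this family is admissible.

For $OSp(n|2)$, $G(3)$ and $F(4)$, both $h$ and the form on $\hat\fr$ are positive definite, so (\ref{L}) has no wrong--sign kinetic terms. The $G(3)$ model contains $16$ bosonic and $16$ fermionic fields, and the $F(4)$ model contains $24$ of each.

\vspace{0.5cm}
\noindent{\bf 4. Upper bounds on the number of supersymmetries}\\

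\noindent
To cover on--shell supersymmetry and general extra fields, we use the Hamiltonian formalism. The invariant functions on the phase space of $g(\tau)$ are generated by $\sP$, $\sQ_a$ and $J\in\fr$, of dimensions $2$, $\frac32$ and $1$. With $J_x=\<J,x\>$, they obey (see Appendix)
\be\label{W}
\{\sQ_a,\sQ_b\}=2(a,b)\sP+(Ja,Jb),\qquad \{J_x,\sQ_a\}=\sQ_{xa},\qquad \{J_x,J_{x'}\}=J_{[x,x']}.
\ee
Add finitely many fields which are inert under the supergroup. These are bosons $y^\lambda$ of dimension $0$ on a connected manifold $M$, their momenta $p_\lambda$, and fermions $\psi^\alpha$ of dimension $\frac12$ in a bundle $F$ with a nondegenerate metric $h$. Locally $\{p_\lambda,y^{\lambda'}\}=\delta_\lambda^{\lambda'}$ and $\{\psi^\alpha,\psi^\beta\}=h^{\alpha\beta}={\rm const}$. Auxiliary fields are taken to be eliminated. We write $\pi=(J,p)$.

The most general invariant Hamiltonian of dimension two in which the Schwarzian has a constant coefficient is
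\be\label{H}
H=\sP+\tfrac12\cG(\pi,\pi)+\psi^\alpha\sQ_{b_\alpha}+(\pi\psi\psi\ {\rm and}\ \psi^4\ {\rm terms}).
\ee
All other coefficients are arbitrary functions of $y$, and $\cG$ is nondegenerate. We call the model {\it minimally coupled} if $b_\alpha=0$, and {\it ghost--free} if $\cG$ and $h$ are positive definite. It is {\it complete} if $M$ is complete in the metric whose inverse is the $pp$ block of $\cG$. The model has $\cN$ supersymmetries if there are invariant odd functions $\cQ_v$ of dimension $\frac32$, linear in $v\in\mathbb{R}^{\cN}$, such that
\be\label{QQ}
\{\cQ_v,\cQ_v\}=2|v|^2H .
\ee
We prove the following statements.
{\it
\begin{itemize}
\item[(a)] If $\cN=n$, then $n\leq4$.
\item[(b)] A minimally coupled model with the group $SU(1,1|k)$, $k\geq3$, has $\cN\leq2$.
\item[(c)] A minimally coupled, ghost--free and complete model has $\cN\leq4$, whatever the group.
\end{itemize}}

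The models (\ref{L}) belong to this class, with $M$ a flat torus and
\be
H=\sP+\tfrac12\<J,J\>,\qquad \cQ_v=\sQ_v+\<J,B_v\psi\>-\tfrac16C_v(\psi,\psi,\psi),\qquad J\in\hat\fr .
\ee
The last two terms of $\cQ_v$ form the classical version of Kostant's Dirac operator \cite{Ko} for $\hat\fr_v$. Eq.~(\ref{QQ}) follows from (\ref{BB}), (A1), (A2) and the Jacobi identity. So the bound in (b) is attained, and that in (c) is attained for $OSp(n|2)$, $n\geq4$, $G(3)$ and $F(4)$.

\vspace{0.3cm}
\noindent{\it Reduction to a fixed subspace.} The general supercharge is
\be
\cQ_v=\sQ_{R(y)v}+q_v,\qquad q_v=\<J,B_v(y)\psi\>+\psi^\alpha X^\lambda_{v\alpha}(y)\,p_\lambda+(\psi^3\ {\rm terms}),
\ee
where $B_v$ is no longer assumed to be admissible. Define $\Sigma_v\pi\in F$ by $h(\Sigma_v\pi,\alpha)=\<J,B_v\alpha\>+p_\lambda X^\lambda_{v\alpha}$. The terms in (\ref{QQ}) proportional to $\sP$, $\psi\sQ$ and $\pi\pi$ give $|Rv|=|v|$ and
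\begin{align}
(B_v\alpha)Rv+X_{v\alpha}(R)v&=|v|^2b_\alpha,\label{I}\\
h(\Sigma_v\pi,\Sigma_v\pi')+(JRv,J'Rv)&=|v|^2\cG(\pi,\pi').\label{II}
\end{align}
The left hand side of (\ref{I}) is orthogonal to $Rv$. Hence $b_\alpha=0$ when $\cN=n$, and we may assume minimal coupling from now on.

For $w\in\mathbb{R}^{\cN}$ and $c\in V$, consider the momentum $\pi$ with $J=\mu(c,Rw)$ and $p_\lambda=(c,\partial_\lambda Rw)$. Eq.~(\ref{I}) says that $\Sigma_w\pi=0$. Then (\ref{II}) at $v=w$, together with (\ref{mu}), gives
\be\label{GJ}
\cG(\pi,\pi')=\<J,J'\>\quad\mbox{for all }\pi'.
\ee
As $\cG$ is nondegenerate, a linear combination of such momenta vanishes if its $J$ part does. On their span we therefore have $p_\lambda=\<J,x_\lambda\>$ for some $x_\lambda\in\fr$, which means that $\partial_\lambda R=x_\lambda R$. Thus $R(y)$ stays in a single orbit of the compact $R$--symmetry group, and locally $R=r(y)R_0$. The point transformation $g\to g\,r(y)$ makes $R$ constant and preserves all our assumptions. We identify $\mathbb{R}^{\cN}$ with its image $W\subset V$.

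For $v\in W$ and $a,c\in V$, put $\Sigma_{vac}=\Sigma_v(\mu(a,c),0)$ and
\be
\alpha_{vac}=h(\alpha,\Sigma_{vac})=(a,(B_v\alpha)c).
\ee
This is antisymmetric in $a,c$. By (\ref{I}), it is also antisymmetric in $v,a$ when $a\in W$. Eqs.~(\ref{II}) and (\ref{GJ}) give
\be\label{known}
h(\Sigma_{vac},\Sigma_{va'c'})=|v|^2\<\mu(a,c),\mu(a',c')\>-(\mu(a,c)v,\mu(a',c')v),\qquad v,a\in W.
\ee

\vspace{0.3cm}
\noindent{\it Proof of (b).} Here $\fr=u(k)$ commutes with a complex structure $I$. For $v,w,w'\in W$, the expression $(w,(B_v\alpha)Iw')$ is antisymmetric in $v,w$ and symmetric in $w,w'$, so it vanishes. Fix a unit $w\in W$ and let $x=\mu(w,Iw)$. Then $\Sigma_v(x,0)=0$, and by (\ref{II}) the ratio $(xv,x'v)/|v|^2$ is independent of $v\in W$ for every $x'\in\fr$. Let $x'$ equal $I$ on $\mathbb{C}w$ and zero on its complement. The ratio is $-1$ for $v=w$ and $0$ for $v\perp\mathbb{C}w$. If $\cN\geq3$, then $W$ contains such a $v$, which is a contradiction. This also proves (a) for $SU(1,1|k)$.

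\vspace{0.3cm}
\noindent{\it The cubic terms.} Identify a section $\alpha$ of $F$ with the function $h(\alpha,\psi)$. Consider the derived bracket $\Gamma_v(\alpha,\beta,\gamma)=\{\{\{q_v,\alpha\},\beta\},\gamma\}$, familiar from Courant algebroids \cite{R}. It is linear in $v$, and the Jacobi identity gives
\be\label{skew}
\Gamma_v(\alpha,\beta,\gamma)+\Gamma_v(\beta,\alpha,\gamma)=X_{v\gamma}h(\alpha,\beta),\qquad
\Gamma_v(\alpha,\beta,\gamma)+\Gamma_v(\alpha,\gamma,\beta)=X_{v\alpha}h(\beta,\gamma).
\ee
By (\ref{QQ}), $\{q_v,q_v\}=2|v|^2(H-\sP)-|Jv|^2$. The gradient of the left hand side with respect to $J$ is $2\{q_v,B_v\psi\}+[B_v\psi,B_v\psi]$. Take the brackets of both gradients with $\beta$ and then $\gamma$, and pair the result with $\mu(a,c)$. The term $|Jv|^2$ drops out. One finds that $\Gamma_v(\Sigma_{vac},\beta,\gamma)-(a,[B_v\beta,B_v\gamma]c)$ equals $|v|^2$ times a quantity independent of $v$. If $a\in W$, both terms vanish at $v=a$. Therefore
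\be\label{III}
\Gamma_v(\Sigma_{vac},\beta,\gamma)=(a,[B_v\beta,B_v\gamma]c),\qquad v,a\in W .
\ee

\vspace{0.3cm}
\noindent{\it An identity for four supersymmetries.} Suppose that $W$ contains the plane $W_4$ of Sect.~3. Label its basis $1,i,j,k$ by $1,2,3,4$. From now on $a,c,m$ label an orthonormal basis of $W_4^\perp$. Put $\varphi=\Phi_{1234}$ and $O_{ac}=\sum_m\Phi_{12am}\Phi_{12cm}$. Their values, found in Appendix, are
\be\label{tab}
\begin{array}{c|c|c|c|c}
 & osp(n|2) & osp(4^*|2k) & G(3) & F(4)\\ \hline
\varphi & 0 & 3 & 1/2 & 1/3\\
O & 0 & 1 & {\rm diag}(0,1/4,1/4) & 1/9
\end{array}
\ee

Both $\Phi$ and the pairings (\ref{known}) are invariant under $SU(2)_+$. The element $-1$ shows that $\Phi$ has no component with exactly three indices in $W_4$. It also shows that a $\Sigma$ with three indices in $W_4$ is orthogonal to any $\Sigma$ with exactly two, since the two triples share an index and (\ref{known}) applies. By (\ref{known}) again, different triples within $W_4$ give orthogonal $\Sigma$'s. The element $j$ gives $\Phi_{34ac}=-\Phi_{12ac}$ and
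\be
U_{ac}\equiv h(\Sigma_{12a},\Sigma_{12c})=h(\Sigma_{34a},\Sigma_{34c})=\delta_{ac}-O_{ac}.
\ee
The element $i$ gives
\be\label{canc}
h(\Sigma_{12a},\Sigma_{14c}-\Sigma_{32c})=h(\Sigma_{34a},\Sigma_{14c}-\Sigma_{32c})=0.
\ee

The pairing $\rho_{ac}(y)=h(\Sigma_{12a},\Sigma_{34c})$ is not fixed by (\ref{known}) in general. For two triples, each made of distinct basis vectors, define
\be\label{exch}
[vuw|v'u'w']=h(\Sigma_{vuw},\Sigma_{v'u'w'})+\big(\Phi(v,u,w,\cdot),\Phi(v',u',w',\cdot)\big).
\ee
Polarizing (\ref{II}) in $v$ shows that this symbol is odd under the exchange of orthogonal $v,v'\in W$. It is thus totally antisymmetric in any set of indices which lie in $W$ and are not repeated. In particular, $[12a|34c]=(\rho-O)_{ac}$ equals $[34a|12c]$, so $\rho$ is symmetric. If the vector $a$ lies in $W$, then (\ref{known}) with $v=a$ gives
\be\label{diag}
\rho_{aa}=\varphi+O_{aa}\qquad\mbox{(no sum)}.
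\ee

Now fix $a$ and take $\alpha=\Sigma_{324}$, $\alpha'=\Sigma_{124}$, $\beta=\Sigma_{12a}$, $\gamma=\Sigma_{34a}$. Polarize (\ref{III}) in $v$ and use the orthogonality relations and (\ref{canc}). With a sum over $c$,
\begin{align}
\Gamma_1(\alpha,\beta,\gamma)+\Gamma_3(\alpha',\beta,\gamma)&=\big([B_1\beta,B_3\gamma]+[B_3\beta,B_1\gamma]\big)_{24}\nonumber\\
&=-\beta_{12c}\gamma_{34c}+\gamma_{32c}\beta_{14c}-\beta_{32c}\gamma_{14c}+\gamma_{12c}\beta_{34c}=(\rho^2-U^2)_{aa}.
\end{align}
Each term on the left can also be computed separately, by using (\ref{skew}) to move $\beta$ or $\gamma$ to the first place. Since $\alpha_{12u}=\alpha'_{34u}=0$ for all $u\in V$, Eq.~(\ref{III}) gives
\begin{align}
\Gamma_1(\alpha,\beta,\gamma)&=-[B_1\alpha,B_1\gamma]_{2a}=\rho_{ac}\,\alpha_{1ca},\nonumber\\
\Gamma_3(\alpha',\beta,\gamma)&=[B_3\alpha',B_3\beta]_{4a}+Y\rho_{aa}=-\rho_{ac}\,\alpha'_{3ca}+Y\rho_{aa},
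\end{align}
where $Y=X_{3\alpha'}$ is a vector field on $M$. In terms of the antisymmetric matrix $\sigma_{ca}=\alpha'_{3ca}-\alpha_{1ca}$, we obtain
\be\label{main}
Y\rho_{aa}=(\rho^2-U^2+\rho\sigma)_{aa},\qquad Y\tr\rho=-\tr(U^2-\rho^2).
\ee

\vspace{0.3cm}
\noindent{\it Proof of (a).} If $W=V$, then (\ref{diag}) holds for every unit vector in $W_4^\perp$, so $\rho=\varphi+O$ is constant. By (\ref{main}), the number
\be
\tr(U^2-\rho^2)=(1+\varphi)\tr(1-\varphi-2O)
\ee
must vanish. For the four columns of (\ref{tab}) it equals $n-4$, $-64(k-1)$, $\frac34$ and $\frac{64}{27}$. None of these is zero for $n>4$.

\vspace{0.3cm}
\noindent{\it Proof of (c).} It suffices to exclude $\cN=5$, and $SU(1,1|k)$ is covered by (b). For $OSp(4^*|2k)$, let $I_1,I_2,I_3$ be the complex structures of $V$ and $\omega^s$ their two--forms. Take $x=\sum_i\mu(e_i,I_1e_i)$, where $e_i$ is an orthonormal basis of $W$. Eqs.~(\ref{GJ}), (\ref{Phi}) and (\ref{Kr}) give
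\be
\cG(x,x)=2\cN-\cN^2+2\sum_{i,j}\left((\omega^1_{ij})^2-(\omega^2_{ij})^2-(\omega^3_{ij})^2\right)\leq4\cN-\cN^2<0,
\ee
so the model is not ghost--free.

There remain $OSp(n|2)$, $G(3)$ and $F(4)$. The group $G_2$ is transitive on orthonormal pairs in $\mathbb{R}^7$, and $Spin(7)$ on orthonormal triples in $\mathbb{R}^8$ \cite{HL}. In all three cases the $R$--symmetry group is therefore transitive on five--planes. We may take $W=W_4\oplus\mathbb{R}e_5$, where $e_5$ is an eigenvector of $O$ with the smallest eigenvalue.

For $c\neq5$, the antisymmetry of (\ref{exch}) gives
\be
\alpha'_{3c5}=-[124|35c]=[125|34c]=\rho_{5c},\qquad \alpha_{1c5}=-[324|15c]=-\rho_{5c},
\ee
so $\sigma_{c5}=2\rho_{5c}$. Put $\nu=\sum_{c\neq5}\rho_{5c}^2$. As $\rho_{55}$ is constant by (\ref{diag}), the first equation in (\ref{main}) at $a=5$ becomes $(U^2-\rho^2)_{55}=2\nu$. Equivalently,
\be
3\nu=U_{55}^2-\rho_{55}^2=(1+\varphi)(1-\varphi-2O_{55}).
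\ee
The right hand side equals $1$, $\frac34$ and $\frac{16}{27}$ in the three cases. Hence $\nu$ is a positive constant.

The matrices $U_\pm=U\pm\rho$ are halves of the Gram matrices of $\Sigma_{12a}\pm\Sigma_{34a}$. Since $h>0$, we have $0\leq U_\pm\leq2U\leq2$. Therefore $|\tr\rho|\leq n$ and
\be
2\nu=(U_+U_-)_{55}\leq\|U_+^{1/2}\|\,\|U_+^{1/2}U_-^{1/2}\|\,\|U_-^{1/2}\|\leq2\left(\tr U_+U_-\right)^{1/2}.
\ee
The second equation in (\ref{main}) now gives
\be\label{decay}
Y\tr\rho\leq-\nu^2 .
\ee
Both $Y$ and $\tr\rho$ are defined on all of $M$, because two local choices of $r(y)$ differ by a rotation which fixes $W$ pointwise. For a function $f$ one has $Yf=h(\alpha',\Sigma_3(0,df))$, and $h(\alpha',\alpha')=1-\varphi^2$. By (\ref{II}) and the Cauchy--Schwarz inequality, $Y$ has length at most one. Its flow on the complete manifold $M$ thus exists for all times. Along this flow (\ref{decay}) contradicts $|\tr\rho|\leq n$, which proves (c).

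\vspace{0.5cm}
\noindent{\bf 5. Discussion}\\

\noindent
We have shown that every $d=1$ superconformal group has an off--shell super--Schwarzian (\ref{SS}) and an action (\ref{L}). The number of supersymmetries is $\min(n,4)$, except for $SU(1,1|k)$ with $k\geq3$, where it is two. The bounds of Sect.~4 extend the conclusion of \cite{HST}, at the classical level, from particular theories to a general class of interacting matter couplings. At the same time, groups such as $F(4)$ and $G(3)$ turn out to be compatible with four ordinary supersymmetries and positive kinetic terms.

Statement (a) needs no assumption beyond (\ref{H}). For $4<\cN<n$, however, our proof uses minimal coupling, positivity and completeness, and we do not know whether these can be dropped. In particular, the $OSp(4^*|2k)$ models have indefinite kinetic terms, and we have not shown that $\cN=4$ is maximal for them. Theories in which the coefficient of the Schwarzian is itself a field are not covered either.

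We have also not derived a composition law for (\ref{SS}) under superconformal maps of $\mathbb{R}^{1|4}$. The two $su(2)$ algebras and the generator $z$ in (\ref{B}) suggest that the large $\cN=4$ algebra is the relevant one. Another natural problem is to quantize the $G(3)$ and $F(4)$ models and to find their BPS spectra.

\vspace{0.5cm}
\noindent{\bf Appendix}\\

\noindent
We first derive (\ref{tab}). By (\ref{mu}) and (\ref{Phi}), $\mu$ is the symmetric operator $1+\Phi$ on $so(V)$. Its image is $\fr$, and $\Phi$ is traceless. For $\fr=so(n)$ with $n>4$, $g_2$ and $spin(7)$, it is therefore the orthogonal projector onto $\fr$ multiplied by $\dim so(V)/\dim\fr=1,\frac32,\frac43$. On $\fs_+$ it equals $1+\varphi$, which fixes $\varphi$.

For $sp(k)\oplus su(2)$ the invariant four--form is unique up to a factor. Let $a,b$ be unit vectors in orthogonal quaternionic lines. Then $a\wedge b-I_1a\wedge I_1b$ is orthogonal to $\fr$, so $\Phi(a,b,I_1a,I_1b)=1$. With $\omega^s_{ab}=(I_sa,b)$ this gives
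\be\label{Kr}
\Phi_{abcd}=-\sum_{s=1}^3\left(\omega^s_{ab}\omega^s_{cd}-\omega^s_{ac}\omega^s_{bd}+\omega^s_{ad}\omega^s_{bc}\right),\qquad\varphi=3 .
\ee

In all cases, $\mu(e_1,e_2)-\mu(e_3,e_4)$ is orthogonal to $\fk$ and acts on $W_4$ as $\pm(1-\varphi)i_-$, so it equals this element of $\fs_-$. On $W_4^\perp$ it has the matrix $2\Phi_{12ac}$. The square of $i_-$ is $0$ on singlets, $-1$ on doublets and ${\rm diag}(0,-4,-4)$ on a triplet. Thus $O=-\frac14(1-\varphi)^2i_-^2$ takes the values in (\ref{tab}).

Next we derive (\ref{W}), which is the mechanical counterpart of the nonlinear superconformal algebras \cite{FL}. The description of a Schwarzian theory as a constrained particle on a group is known; see \cite{Lin} for a recent account. Consider the first order Lagrangian $\<\Pi,g^{-1}\dot g\>-H$. Put $f_X=\<\Pi,X\>$ and impose
\be\label{slice}
f_K=-\tfrac12,\qquad f_{S_a}=0,\qquad f_D=0 .
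\ee
The remaining components are $\sP=f_P$, $\sQ_a=f_{Q_a}$ and $J_x=f_x$. For $H=\sP+\frac12\<J,J\>$, eliminating them and the Goldstone field of $K$ gives (\ref{DS}) and the Lagrangian $\frac12\<A_\tau,A_\tau\>$.

Before the constraints are imposed, $\{f_X,f_{X'}\}=f_{[X,X']}$, in the convention $\dot f=\{H,f\}$. On the surface (\ref{slice}), the only nonzero brackets among the constraints are $\{f_{S_a},f_{S_b}\}=-(a,b)$ and $\{f_D,f_K\}=-\frac12$. The pair $f_D,f_K$ does not contribute to the Dirac brackets, since $f_K$ commutes there with $\sP$, $\sQ_a$ and $J$. Finally, $\{J_x,f_{S_c}\}=0$ and $\{\sQ_a,f_{S_c}\}=(a,Jc)$ on that surface. The latter bracket produces the term $(Ja,Jb)$ in (\ref{W}).

\begin{thebibliography}{99}
\bibitem{FGMS}
W. Fu, D. Gaiotto, J. Maldacena, S. Sachdev, {\it Supersymmetric Sachdev--Ye--Kitaev models}, Phys. Rev. D {\bf 95} (2017) 026009, arXiv:1610.08917.
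\bibitem{HST}
M. Heydeman, X. Shi, G.J. Turiaci, {\it Can black holes preserve $\cN>4$ supersymmetry?}, arXiv:2504.20146.
\bibitem{G}
A. Galajinsky, {\it Super--Schwarzians via nonlinear realizations}, arXiv:2004.04489.
\bibitem{CWZ}
S.R. Coleman, J. Wess, B. Zumino, {\it Structure of phenomenological Lagrangians. I}, Phys. Rev. {\bf 177} (1969) 2239.
\bibitem{GK}
A. Galajinsky, S. Krivonos, {\it $\cN=4$ super--Schwarzian via nonlinear realizations}, arXiv:2007.04015.
\bibitem{G3}
A. Galajinsky, {\it $\cN=3$ super--Schwarzian from $OSp(3|2)$ invariants}, arXiv:2009.13064.
\bibitem{KK1}
N. Kozyrev, S. Krivonos, {\it (Super)Schwarzian mechanics}, arXiv:2111.04643.
\bibitem{KK2}
N. Kozyrev, S. Krivonos, {\it $\cN=4$ supersymmetric Schwarzian with $D(1,2;\alpha)$ symmetry}, arXiv:2112.14481.
\bibitem{KK3}
N. Kozyrev, S. Krivonos, {\it Generalized Schwarzians}, arXiv:2211.14021.
\bibitem{C}
M. C\'ardenas, O. Fuentealba, H.A. Gonz\'alez, D. Grumiller, C. Valc\'arcel, D. Vassilevich, {\it Boundary theories for dilaton supergravity in 2D}, arXiv:1809.07208.
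\bibitem{GS}
P. Goddard, A. Schwimmer, {\it Factoring out free fermions and superconformal algebras}, Phys. Lett. B {\bf 214} (1988) 209.
\bibitem{MR}
J.O. Madsen, E. Ragoucy, {\it Quantum Hamiltonian reduction in superspace formalism}, hep-th/9403012.
\bibitem{RSS}
E. Ragoucy, A. Song, U.R. Suh, {\it $N=2$ supersymmetric structures on classical $W$--algebras}, arXiv:2305.08087.
\bibitem{SSTV}
P. Spindel, A. Sevrin, W. Troost, A. Van Proeyen, {\it Extended supersymmetric sigma models on group manifolds. 1. The complex structures}, Nucl. Phys. B {\bf 308} (1988) 662.
\bibitem{J}
D. Joyce, {\it Compact hypercomplex and quaternionic manifolds}, J. Diff. Geom. {\bf 35} (1992) 743.
\bibitem{N}
W. Nahm, {\it Supersymmetries and their representations}, Nucl. Phys. B {\bf 135} (1978) 149.
\bibitem{HL}
R. Harvey, H.B. Lawson, {\it Calibrated geometries}, Acta Math. {\bf 148} (1982) 47.
\bibitem{Ko}
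B. Kostant, {\it A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. {\bf 100} (1999) 447.
\bibitem{R}
D. Roytenberg, {\it On the structure of graded symplectic supermanifolds and Courant algebroids}, math/0203110.
\bibitem{FL}
E.S. Fradkin, V.Ya. Linetsky, {\it Results of the classification of superconformal algebras in two dimensions}, Phys. Lett. B {\bf 282} (1992) 352.
\bibitem{Lin}
G. Lin, {\it Constrained particle on a group: from propagators to correlators}, arXiv:2606.30725.
\end{thebibliography}
\end{document}
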